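\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand*{\id}{{\mathrm{id}}}
\newcommand*{\un}{{\mathbf 1}}
\newcommand*{\mult}{{\mathrm m}}
\newcommand*{\boxprec}{\mathbin{\boxplus_{\prec}}}
\newcommand*{\boxsucc}{\mathbin{\boxplus_{\succ}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Shuffle group laws and universal products]{Shuffle group laws and universal products. \\ A proof by inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ebrahimi-Fard and Patras described the monotone, antimonotone, free and boolean products of linear forms by means of group laws on the characters of a double tensor algebra. We give a short and self-contained proof of their theorem. The substantial case is the free one. Inversion of characters exchanges the free and the boolean group laws, and the boolean law factorises over the runs of a word. The identity to be proved thereby becomes the vanishing of one alternating product of centred elements, which is the definition of freeness. Neither non-crossing partitions nor cumulants of products are used. The underlying theorems on general unshuffle bialgebras are also proved directly from the axioms.
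\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:intro}

In classical probability, a logarithm turns independence into addition:
$$
	\log \mathbb E\, \mathrm e^{t(X+Y)} = \log \mathbb E\, \mathrm e^{tX} + \log \mathbb E\, \mathrm e^{tY}.
$$
For non-commuting variables there are several notions of independence. They correspond to the universal products of linear forms classified by Speicher, Ben Ghorbal--Sch\"urmann and Muraki \cite{bgs,muraki,speicher97}. Apart from the tensor product, these are the monotone, antimonotone, free and boolean products.

Ebrahimi-Fard and Patras \cite{efp15,efp18} encoded moments as characters of a Hopf algebra whose coproduct is a sum of two halves. Each half has its own exponential and logarithm, and adding logarithms defines two commutative group laws $\boxprec$ and $\boxsucc$ on characters, next to the convolution product $*$. The theorem that links these laws to probability is the following \cite[Sect.~9]{efp}: the four products above are given by
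$$
	\Phi_1 * \Phi_2, \qquad \Phi_2 * \Phi_1, \qquad \Phi_1 \boxprec \Phi_2, \qquad \Phi_1 \boxsucc \Phi_2 .
$$

The difficulty lies in the free case. The argument in \cite{efp} derives a recursion for $\Phi_1 \boxprec \Phi_2$ on alternating words. That recursion involves subwords which are no longer alternating. To match it with the free product, one must also know that $\Phi_1 \boxprec \Phi_2$ is unchanged when neighbouring letters from the same algebra are multiplied, a point not treated there. One can instead pass to non-crossing partitions and invoke Speicher's theorem that mixed free cumulants vanish \cite{speicher94}. The standard proof of the latter requires the formula for cumulants with products as arguments, the vanishing of cumulants with a unit entry, and an induction \cite[Lect.~11]{ns}. Non-crossing partitions also appear in the later comparison of universal products with shuffle groups by Chevyrev, Ebrahimi-Fard and Patras \cite{cep}.

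The present proof avoids all of these steps. We start from the character $\Phi$ of the free product, which respects multiplication of letters by construction, and we check that
\begin{equation}
\label{goal}
	\Phi * \big(\Phi_1^{-1} \boxsucc \Phi_2^{-1}\big) = e .
\end{equation}
The second factor is the inverse of $\Phi_1 \boxprec \Phi_2$. On any non-empty word, the left-hand side of \eqref{goal} is visibly the expectation of a single alternating product of centred elements. We prove along the way the two general theorems of \cite{efp} on half-shuffle exponentials: their bijectivity, obtained there from Chapoton's structure theorem, and their factorisation, obtained there from the Magnus and Baker--Campbell--Hausdorff expansions. Each takes a few lines.

Several ingredients have a history. The inversion formula \eqref{inverse} is from \cite{efp15}, and the factorisation of $(\Phi_1 \boxprec \Phi_2)^{-1}$ on alternating words, that is, for runs of length one, occurs in \cite[Sect.~9]{efp}. The centred elements that arise are Anshelevich's free Appell polynomials \cite{ans}, in the Hopf-algebraic form given by Ebrahimi-Fard, Patras, Tapia and Zambotti \cite{eptz}. As we recall it, their factorisation for free variables goes back to \cite{ans}, as a consequence of the vanishing of mixed cumulants; here the reasoning runs in the opposite direction. Reduction to alternating products of centred elements is also the idea behind the resolvent proofs of the additivity of the $R$-transform by Haagerup and Lehner \cite{haagerup,lehner}, and our calculation can be seen as a word-by-word relative of theirs. Finally, the description of a shuffle algebra by a bimodule and a cocycle is standard \cite{bai}, and we claim no priority for the calculations of Section \ref{sec:group}. Our contribution is the proof of the theorem through \eqref{goal}.

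\smallskip

Section \ref{sec:unshuffle} contains the definitions and the example of the double tensor algebra. Sections \ref{sec:group} and \ref{sec:convol} treat exponentials and additive convolutions for an arbitrary unshuffle bialgebra. The theorem on universal products is stated and proved in Section \ref{sec:universal}.

\smallskip

We work over a field $k$. The only outside fact used is the elementary one that the characters of a graded connected bialgebra, with values in a commutative algebra, form a group under convolution.


\section{Unshuffle bialgebras and the double tensor algebra}
\label{sec:unshuffle}

We state the axioms of \cite[Sect.~2]{efp} with the terms $a \otimes \un$ and $\un \otimes a$ included in the half-coproducts.

\begin{defn}
A graded connected unshuffle bialgebra is a graded connected bialgebra $\overline B = k\un \oplus B$, with counit $e$, whose coproduct is on $B$ a sum $\Delta = \Delta^+_\prec + \Delta^+_\succ$ of graded maps $\Delta^+_\prec : B \to B \otimes \overline B$ and $\Delta^+_\succ : B \to \overline B \otimes B$ such that
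\begin{equation}
\label{coaxioms}
\begin{aligned}
	(\Delta^+_\prec \otimes \id)\Delta^+_\prec &= (\id \otimes \Delta)\Delta^+_\prec, \\
	(\Delta^+_\succ \otimes \id)\Delta^+_\prec &= (\id \otimes \Delta^+_\prec)\Delta^+_\succ, \\
	(\Delta \otimes \id)\Delta^+_\succ &= (\id \otimes \Delta^+_\succ)\Delta^+_\succ,
\end{aligned}
\end{equation}
and, for $a,b \in B$,
\begin{equation}
\label{compat}
	\Delta^+_\prec(ab) = \Delta^+_\prec(a)\Delta(b), \qquad \Delta^+_\succ(ab) = \Delta^+_\succ(a)\Delta(b).
\end{equation}
\end{defn}

The example needed in probability comes from \cite{efp15}. For a vector space $V$, let $T(V) = \bigoplus_{n>0} V^{\otimes n}$, whose pure tensors we write as words $w = a_1 \cdots a_n$. Let $\overline T(T(V))$ be the unital tensor algebra over $T(V)$, graded by the number of letters. Its product is denoted by a bar, and its unit $\un$ is identified with the empty word.

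For $S \subseteq [n]$, let $w_S$ be the subword with positions in $S$. The \emph{gaps} of $S$ are the maximal intervals $J_1 < \cdots < J_r$ of $[n] \setminus S$, and we put $w^S := w_{J_1} | \cdots | w_{J_r}$. Set
\begin{equation}
\label{coproduct}
	\Delta(w) := \sum_{S \subseteq [n]} w_S \otimes w^S .
\end{equation}
The terms with $1 \in S$ form $\Delta^+_\prec(w)$, and the others form $\Delta^+_\succ(w)$. The map $\Delta$ is extended multiplicatively, and its halves are extended by \eqref{compat}.

This is an unshuffle bialgebra. Indeed, choosing $R \subseteq [n]$ and then a subset of each gap of $R$ is the same as choosing a pair $R \subseteq S$. The non-empty subsets chosen are the gaps of $R$ in the word $w_S$, and what remains splits into the gaps of $S$. Hence
$$
	(\id \otimes \Delta)\Delta(w) = \sum_{R \subseteq S} w_R \otimes (w_S)^R \otimes w^S = (\Delta \otimes \id)\Delta(w).
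$$
The three axioms \eqref{coaxioms} are the parts of this identity in which $a_1$ lies in the first, second and third tensor factor. They pass to bar products by \eqref{compat}.


\section{Half-shuffle exponentials and logarithms}
\label{sec:group}

Fix a graded connected unshuffle bialgebra $\overline B$ and a commutative unital algebra $A$, with product $m_A$. The space $\overline{\mathcal L} := \mathrm{Lin}(\overline B, A)$ is an algebra with unit $e$ for $g * h := m_A(g \otimes h)\Delta$. Let $\mathcal L$ be the subspace of maps vanishing on $\un$. Every $X \in e + \mathcal L$ has the inverse $X^{-1} = \sum_{n \geq 0}(e - X)^{*n}$. We write $G_B(A) \subset e + \mathcal L$ for the group of characters, and $g_B(A)$ for the space of infinitesimal characters, that is, of maps in $\mathcal L$ vanishing on $B \cdot B$.

For $f \in \mathcal L$ and $g \in \overline{\mathcal L}$, define two elements of $\mathcal L$ by
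$$
	f \prec g := m_A(f \otimes g)\Delta^+_\prec, \qquad g \succ f := m_A(g \otimes f)\Delta^+_\succ .
$$
The counit axiom gives $f \prec e = f = e \succ f$, and \eqref{coaxioms} gives
$$
	(f \prec g) \prec h = f \prec (g * h), \quad
	(g \succ f) \prec h = g \succ (f \prec h), \quad
	(g * h) \succ f = g \succ (h \succ f).
$$
Thus $\mathcal L$ is a bimodule over $\overline{\mathcal L}$. The splitting of $\Delta$ is a Leibniz rule: for $X,Y \in e + \mathcal L$,
\begin{equation}
\label{leibniz}
	X * Y - e = (X - e) \prec Y + X \succ (Y - e).
\end{equation}

For $\alpha \in \mathcal L$, the half-shuffle exponentials $\mathcal E_\prec(\alpha)$ and $\mathcal E_\succ(\alpha)$ are the solutions of
$$
	X = e + \alpha \prec X, \qquad \text{respectively} \qquad X = e + X \succ \alpha .
$$
Each equation determines $X$ degree by degree. Acting with $X^{-1}$ shows that they are equivalent to $\alpha = \log^\prec X$, respectively $\alpha = \log^\succ X$, where
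$$
	\log^\prec X := (X - e) \prec X^{-1}, \qquad \log^\succ X := X^{-1} \succ (X - e).
$$
So both exponentials are bijections from $\mathcal L$ to $e + \mathcal L$, with these logarithms as inverses. Taking $Y = X^{-1}$ in \eqref{leibniz}, we find
\begin{equation}
\label{inverse}
	\log^\succ (X^{-1}) = -\log^\prec X, \qquad \text{that is,} \qquad \mathcal E_\prec(\alpha)^{-1} = \mathcal E_\succ(-\alpha).
\end{equation}

\begin{thm}[Exponential isomorphisms, {\cite[Sect.~4]{efp}}]
\label{thm:exp}
The maps $\mathcal E_\prec$ and $\mathcal E_\succ$ restrict to natural bijections from $g_B(A)$ to $G_B(A)$.
\end{thm}

\begin{proof}
Naturality is clear from the formulas. By \eqref{inverse} it suffices to show that $X = \mathcal E_\prec(\alpha)$ is a character if and only if $\alpha$ is infinitesimal. For homogeneous $a,b \in B$, write $\Delta^+_\prec(a) = a' \otimes a''$ and $\Delta(b) = b_{(1)} \otimes b_{(2)}$, with sums understood. Note that $a' \in B$, so that $\deg a'' < \deg a$.

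If $X$ is a character, so is $X^{-1}$, and \eqref{compat} gives
$$
	\alpha(ab) = X(a'b_{(1)})\, X^{-1}(a''b_{(2)}) = \alpha(a)\,(X * X^{-1})(b) = 0 .
$$
If $\alpha$ is infinitesimal, then \eqref{compat} and induction on $\deg a$, starting from scalars, give
$$
	X(ab) = \alpha(a'b_{(1)})\, X(a''b_{(2)}) = \alpha(a')\, X(a''b) = \alpha(a')\, X(a'')\, X(b) = X(a)X(b).
$$
\end{proof}


\section{Additive convolutions}
\label{sec:convol}

By Theorem \ref{thm:exp}, the addition of $g_B(A)$ can be transported to $G_B(A)$ in two ways.

\begin{defn}
The left and right additive convolutions of $\Phi,\Psi \in G_B(A)$ are
$$
	\Phi \boxprec \Psi := \mathcal E_\prec(\log^\prec \Phi + \log^\prec \Psi), \qquad
	\Phi \boxsucc \Psi := \mathcal E_\succ(\log^\succ \Phi + \log^\succ \Psi).
$$
\end{defn}

Formula \eqref{inverse} says that inversion for $*$ exchanges these two laws:
\begin{equation}
\label{exchange}
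	(\Phi \boxprec \Psi)^{-1} = \Phi^{-1} \boxsucc \Psi^{-1}.
\end{equation}
This is all that Section \ref{sec:universal} requires. The other relation between the three group laws is just as direct.

\begin{thm}[Factorisation, {\cite[Sect.~8]{efp}}]
\label{thm:factor}
For $\gamma_1,\gamma_2 \in g_B(A)$, the map $\gamma_2^{\gamma_1} := \mathcal E_\prec(\gamma_1)^{-1} \succ \gamma_2 \prec \mathcal E_\prec(\gamma_1)$ lies in $g_B(A)$, and
$$
	\mathcal E_\prec(\gamma_1) * \mathcal E_\prec(\gamma_2^{\gamma_1}) = \mathcal E_\prec(\gamma_1 + \gamma_2), \qquad
	\mathcal E_\succ(\gamma_1^{-\gamma_2}) * \mathcal E_\succ(\gamma_2) = \mathcal E_\succ(\gamma_1 + \gamma_2).
$$
\end{thm}

\begin{proof}
Let $X = \mathcal E_\prec(\gamma_1)$ and $Y = \mathcal E_\prec(\gamma_2^{\gamma_1})$. Since $X \succ \gamma_2^{\gamma_1} = \gamma_2 \prec X$, rule \eqref{leibniz} reads
$$
	X * Y - e = (\gamma_1 \prec X) \prec Y + X \succ \gamma_2^{\gamma_1} \prec Y = (\gamma_1 + \gamma_2) \prec (X * Y).
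$$
This is the first identity. It shows that $Y$ is a character, so $\gamma_2^{\gamma_1} \in g_B(A)$ by Theorem \ref{thm:exp}. For the second, apply the first to the pair $(-\gamma_2,-\gamma_1)$ and invert both sides using \eqref{inverse}.
\end{proof}


\section{Universal products}
\label{sec:universal}

Let $\mathcal A_1$ and $\mathcal A_2$ be associative algebras, not assumed unital, with linear forms $\varphi_1$ and $\varphi_2$. Their free product $\mathcal A = \mathcal A_1 \star \mathcal A_2$ is the direct sum of the spaces $\mathcal A_{i_1} \otimes \cdots \otimes \mathcal A_{i_p}$ with $p \geq 1$ and $i_j \neq i_{j+1}$. We denote its product by a dot. We adjoin a new unit $1$ to $\mathcal A$, and extend all linear forms on $\mathcal A_1$, $\mathcal A_2$ and $\mathcal A$ by $1 \mapsto 1$.

The universal products of $\varphi_1$ and $\varphi_2$ are the following linear forms $\varphi$ on $\mathcal A$; see \cite{muraki} or \cite[Sect.~4]{cep}. Let $x = x_1 \cdot \ldots \cdot x_p$, with $x_j \in \mathcal A_{i_j}$ and $i_j \neq i_{j+1}$.
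\begin{itemize}
\item The \emph{monotone} product is $\varphi(x) = \varphi_1\big(\prod_{i_j = 1} x_j\big) \prod_{i_j = 2} \varphi_2(x_j)$, the first product being taken in order. The \emph{antimonotone} product has the indices $1$ and $2$ exchanged.
\item The \emph{boolean} product is $\varphi(x) = \prod_j \varphi_{i_j}(x_j)$.
\item The \emph{free} product is defined by
\begin{equation}
\label{freeness}
	\varphi(c_1 \cdot \ldots \cdot c_p) = 0 \quad \text{whenever} \quad c_j \in k1 \oplus \mathcal A_{i_j}, \quad \varphi_{i_j}(c_j) = 0, \quad i_j \neq i_{j+1}.
\end{equation}
Such $c_j$ are exactly the elements $x_j - \varphi_{i_j}(x_j)1$. Expanding their product gives the usual recursion for $\varphi(x)$ in terms of shorter alternating products.
\end{itemize}

We work in $\overline H := \overline T(T(\mathcal A_1 \oplus \mathcal A_2))$, with $A = k$. From now on every letter belongs to $\mathcal A_1$ or to $\mathcal A_2$, and has \emph{colour} $1$ or $2$ accordingly. As in \cite{efp}, the space $\mathcal A$ is embedded in $\overline H$ as the span of the alternating words. The characters in \cite{efp} are defined on the larger bialgebra $\overline T(T(\mathcal A))$. This makes no difference, since restriction to $\overline H$ commutes with $*$, $\prec$ and $\succ$.

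For a word $w$, let $\mult(w) \in \mathcal A$ be the product of its letters, and let $\mult(\un) := 1$. The \emph{character of} a linear form $\varphi$ on $\mathcal A$ is given on words by $\Phi(w) := \varphi(\mult(w))$. Its restriction to $\mathcal A$ is $\varphi$. The character $\Phi_i$ takes the value $\varphi_i(\mult(w))$ if all letters of $w$ have colour $i$, and is zero on the other words.

\begin{thm}[{\cite[Sect.~9]{efp}}]
\label{thm:main}
The characters of the four universal products of $\varphi_1$ and $\varphi_2$ are
\begin{enumerate}[i)]
\item $\Phi_1 * \Phi_2$ for the monotone product,
\item $\Phi_2 * \Phi_1$ for the antimonotone product,
\item $\Phi_1 \boxprec \Phi_2$ for the free product,
\item $\Phi_1 \boxsucc \Phi_2$ for the boolean product.
\end{enumerate}
In particular, the universal products are the restrictions of these characters to $\mathcal A$.
\end{thm}

We treat the cases in three lemmas. Characters are determined by their values on words, so we fix a non-empty word $w$ and write
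$$
	w = u_1 \cdots u_p ,
$$
where the $u_j$ are its \emph{runs}, that is, its maximal blocks of consecutive letters of one colour. Let $i_j$ be the colour of $u_j$. Then $\mult(w)$ is the alternating product of the elements $x_j = \mult(u_j) \in \mathcal A_{i_j}$.

\begin{lem}[Monotone and antimonotone products]
Statements i) and ii) hold.
\end{lem}

\begin{proof}
A term of $(\Phi_1 * \Phi_2)(w) = \sum_S \Phi_1(w_S)\Phi_2(w^S)$ vanishes unless $S$ is the set of positions of colour $1$. The gaps of this set are the runs of colour $2$, so the remaining term is the value of the monotone product on $\mult(w)$. Exchanging the colours gives ii).
\end{proof}

Say that a linear form on $\overline H$ \emph{has colour} $i$ if it vanishes on every bar product of words containing a letter of the other colour. The forms $e$ and $\Phi_i$ have colour $i$. No letter is lost in any term of \eqref{coproduct}, so the property is preserved by $*$, $\prec$ and $\succ$, and hence by inversion and by $\log^\succ$.

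\begin{lem}[Boolean product]
\label{lem:boolean}
If $\Psi_1$ and $\Psi_2$ are characters of colours $1$ and $2$, then
$$
	(\Psi_1 \boxsucc \Psi_2)(w) = \Psi_{i_1}(u_1) \cdots \Psi_{i_p}(u_p).
$$
For $\Psi_i = \Phi_i$, this is statement iv).
\end{lem}

\begin{proof}
Let $\beta$ be an infinitesimal character and $X = \mathcal E_\succ(\beta)$. In $X(w) = \sum_{1 \notin S} X(w_S)\beta(w^S)$, only sets $S$ with a single gap contribute, and this gap is an initial interval. Iterating, we obtain
\begin{equation}
\label{cuts}
	\mathcal E_\succ(\beta)(w) = \sum_{w = v_1 \cdots v_r} \beta(v_1) \cdots \beta(v_r),
\end{equation}
the sum being over all ways of cutting $w$ into non-empty words. Take $\beta = \beta_1 + \beta_2$, where $\beta_i = \log^\succ \Psi_i$ has colour $i$. A term vanishes unless each $v_l$ lies within a run. The runs are therefore cut independently of one another, and by \eqref{cuts} the run $u_j$ contributes the factor $\mathcal E_\succ(\beta_{i_j})(u_j) = \Psi_{i_j}(u_j)$.
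\end{proof}

\begin{lem}[Free product]
\label{lem:free}
Statement iii) holds.
\end{lem}

\begin{proof}
Let $\varphi$ be the free product and $\Phi$ its character. By \eqref{exchange}, the inverse of $\Phi_1 \boxprec \Phi_2$ is $\Theta := \Phi_1^{-1} \boxsucc \Phi_2^{-1}$. So we have to show that $(\Phi * \Theta)(w) = 0$.

A set $S$ of positions in $w$ is the same as a set $S_j$ of positions in each run $u_j$. A gap of $S$ is an interval, so its runs are its non-empty intersections with the $u_j$. Taken over all gaps of $S$, these intersections are exactly the gaps of the sets $S_j$ in the words $u_j$. Applying Lemma \ref{lem:boolean} to each gap of $S$, with $\Psi_i = \Phi_i^{-1}$, we get
$$
	\Theta(w^S) = \prod_{j=1}^p \Phi_{i_j}^{-1}\big(u_j^{S_j}\big).
$$
Also $\mult(w_S)$ is the ordered product of the $\mult((u_j)_{S_j})$. Hence the sum over $S$ factorises:
$$
	(\Phi * \Theta)(w) = \varphi\Big(\sum_S \mult(w_S)\,\Theta(w^S)\Big) = \varphi(c_1 \cdot \ldots \cdot c_p),
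$$
where
$$
	c_j := \sum_{S_j} \mult\big((u_j)_{S_j}\big)\, \Phi_{i_j}^{-1}\big(u_j^{S_j}\big) \ \in\ k1 \oplus \mathcal A_{i_j}.
$$
Now $\varphi_{i_j}(c_j) = (\Phi_{i_j} * \Phi_{i_j}^{-1})(u_j) = 0$, and the colours alternate. By \eqref{freeness}, the value is zero.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rmk}
\upshape
The element $c_j$ is the free Appell polynomial of the run $u_j$. For a run consisting of one letter $a$ of colour $i$, it is $a - \varphi_i(a)1$. For a run $ab$ it is
$$
	a \cdot b - \varphi_i(b)\,a - \varphi_i(a)\,b + \big(2\varphi_i(a)\varphi_i(b) - \varphi_i(a \cdot b)\big)1 .
$$
Centring whole runs in this way is what makes a formula for cumulants of products unnecessary.
\end{rmk}

\begin{rmk}
\upshape
The values of $\log^\prec \Phi$ on words are the free cumulants \cite{efp15}. Since Lemma \ref{lem:free} holds on all words, alternating or not, the identity $\log^\prec \Phi = \log^\prec \Phi_1 + \log^\prec \Phi_2$ shows that all mixed free cumulants vanish. Speicher's theorem is thus a consequence of the proof above.
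\end{rmk}


\begin{thebibliography}{99}

\bibitem{ans}
M.~Anshelevich, \emph{Appell polynomials and their relatives}, Int. Math. Res. Not. (2004), 3469--3531. arXiv:math/0311043.

\bibitem{bai}
C.~Bai, \emph{Double constructions of Frobenius algebras, Connes cocycles and their duality}, arXiv:0808.3330.

\bibitem{bgs}
A.~Ben Ghorbal, M.~Sch\"urmann, \emph{Non-commutative notions of stochastic independence}, Math. Proc. Cambridge Philos. Soc. 133 (2002), 531--561.

\bibitem{cep}
I.~Chevyrev, K.~Ebrahimi-Fard, F.~Patras, \emph{Algebraic groups in non-commutative probability theory revisited}, arXiv:2208.02585.

\bibitem{efp15}
K.~Ebrahimi-Fard, F.~Patras, \emph{Cumulants, free cumulants and half-shuffles}, Proc. R. Soc. A 471 (2015), 20140843. arXiv:1409.5664.

\bibitem{efp18}
K.~Ebrahimi-Fard, F.~Patras, \emph{Monotone, free, and boolean cumulants: a shuffle algebra approach}, Adv. Math. 328 (2018), 112--132. arXiv:1701.06152.

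\bibitem{efp}
K.~Ebrahimi-Fard, F.~Patras, \emph{Shuffle group laws. Applications in free probability}, arXiv:1704.04942. Section numbers and comments refer to the arXiv text.

\bibitem{eptz}
K.~Ebrahimi-Fard, F.~Patras, N.~Tapia, L.~Zambotti, \emph{Wick polynomials in non-commutative probability. A group-theoretical approach}, arXiv:2001.03808.

\bibitem{haagerup}
U.~Haagerup, \emph{On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables}, Fields Inst. Commun. 12 (1997), 127--148.

\bibitem{lehner}
F.~Lehner, \emph{On the computation of spectra in free probability}, J. Funct. Anal. 183 (2001), 451--471.

\bibitem{muraki}
N.~Muraki, \emph{The five independences as natural products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 6 (2003), 337--371.

\bibitem{ns}
A.~Nica, R.~Speicher, \emph{Lectures on the combinatorics of free probability}, London Math. Soc. Lecture Note Ser. 335, Cambridge University Press, 2006.

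\bibitem{speicher94}
R.~Speicher, \emph{Multiplicative functions on the lattice of non-crossing partitions and free convolution}, Math. Ann. 298 (1994), 611--628.

\bibitem{speicher97}
R.~Speicher, \emph{On universal products}, Fields Inst. Commun. 12 (1997), 257--266.

\end{thebibliography}

\end{document}
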